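\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dlim}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\plim}{\stackrel{\PP}{\longrightarrow}}

\title{A Short Proof of the Central Limit Theorem\\ for Adaptive and Interacting Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fort, Moulines, Priouret and Vandekerkhove proved a central limit theorem for unbounded additive functionals of adaptive and interacting Markov chains, and applied it to the interacting tempering algorithm. We give short proofs of both results. The general theorem follows from one telescoping sum of characteristic functions. For interacting tempering, which takes up most of the original argument, we write the acceptance ratio as a mixture of product functions. The Poisson equation of the limiting kernel is then the only one needed. The continuity assumptions and the moment bounds on $V$-statistics of all orders become unnecessary.
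\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) sampler can be allowed to change its transition kernel as it runs. In \emph{adaptive} algorithms, such as the adaptive Metropolis algorithm \cite{HST}, the kernel $P_{\theta_n}$ used at time $n$ is tuned on the past of the chain. In \emph{interacting} algorithms, such as the equi-energy sampler \cite{KZW} and its simplified form, interacting tempering (IT) \cite{AJDD}, $\theta_n$ is the empirical measure of an auxiliary process. In the second case the invariant distribution $\pi_{\theta_n}$ of the kernel moves with $n$, and its fluctuations contribute to the asymptotic variance.

Laws of large numbers for both families are given in \cite{FMP}. Central limit theorems (CLT) for adaptive algorithms with a fixed invariant distribution were obtained in \cite{AM,SV}; a streamlined account for uniformly ergodic kernels is \cite{LV}. Other classes of interacting algorithms are treated in \cite{BDD09,BDD12,CJ}. Atchad\'e \cite{At} considered IT on a compact space under Lipschitz conditions; a gap in his proof is reported in \cite{FMPV}.

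Fort, Moulines, Priouret and Vandekerkhove \cite{FMPV} proved a general CLT covering both families (their Theorems 2.2 and 2.3) and deduced a CLT for IT (their Theorem 3.4).\footnote{Statements and numbering refer to the arXiv version of July 2011.} The general theorem rests on a martingale CLT and on a conditional version of it taken from \cite{DM}. The deduction for IT is long. It requires ergodicity bounds that are quantitative in $\theta$, regularity in $\theta$ of the Poisson solutions, a law of large numbers for adaptive chains, and an equicontinuity argument. It ends with an expansion of the powers of $P_{\theta_n}$ into $V$-statistics of unbounded order.

The purpose of this paper is to reprove the three theorems by shorter arguments. For the general theorem we keep the decomposition of \cite{FMPV}, since the hypotheses are phrased in terms of it. Both martingale CLTs and the conditioning step are replaced by Lemma~\ref{lem:mart}, which is proved directly.

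The larger gain is for IT, where none of the tools listed above is used and $\pi_{\theta_n}$ never appears. Like Atchad\'e \cite[Section 3.4]{At}, we start from the Poisson equation of the limiting kernel $P_\star$. This leaves the sum $\sum_k(P_{\theta_k}-P_\star)g(X_k)$, in which a random function is evaluated at a point that depends on it. We separate the two by writing the acceptance ratio as
\[
1\wedge\frac{w(y)}{w(x)}=\int_0^1\frac{\mathbf 1\{w(x)\ge u\}}{w(x)}\,\mathbf 1\{w(y)\ge u\}\,\dd u\;.
\]
The sum becomes a mixture of additive functionals of \emph{fixed} functions with slowly varying scalar weights, and the same Poisson equation handles these. The displayed identity is classical. It underlies slice sampling \cite{MT}, and level sets of $w$ are a standard tool for the independence sampler \cite{Liu}. We have not seen it used for this problem.

Section~\ref{sec:main} states the general results, and Section~\ref{sec:IT} the result for IT, with a necessary correction to its printed statement. The proofs are in Section~\ref{sec:proofs}. Apart from textbook probability, they use only Harris' ergodic theorem.

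\subsection*{Notations}
Kernels on the measurable space $\X$ act on functions to the right and on measures to the left. For $V:\X\to[1,\infty)$, put $|\varphi|_V=\sup|\varphi|/V$, and let $\LL_V$ be the space of measurable functions with $|\varphi|_V<\infty$. A set $A$ is \emph{$1$-small} for a kernel $Q$ if some nonzero measure lies below $Q(x,\cdot)$ for all $x\in A$. The norm of $L^q(\PP)$ is written $\|\cdot\|_q$.

\section{Main results}\label{sec:main}

Let $\{P_\theta,\theta\in\Theta\}$ be Markov kernels on $\X$, jointly measurable in $(x,\theta)$, and let $(X_n,\theta_n)_{n\ge0}$ be a process in $\X\times\Theta$. The assumptions below are those of \cite{FMPV}, written for one function $f$ at a time. Irreducibility and aperiodicity need not be assumed.
\begin{itemize}
\item[\textbf{A1}] The process is adapted to a filtration $(\F_n)$, and the law of $X_{n+1}$ given $\F_n$ is $P_{\theta_n}(X_n,\cdot)$.
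\item[\textbf{A2}] There is a measurable $V:\X\to[1,\infty)$ such that, for each $\theta$, the sets $\{V\le d\}$ are $1$-small for $P_\theta$, and $P_\theta V\le\lambda_\theta V+b_\theta$ for some $\lambda_\theta\in(0,1)$ and $b_\theta<\infty$.
\end{itemize}
We use Harris' theorem in the form of \cite[Theorems 1.2 and 3.2]{HM}. It applies to $V^a$ as well as to $V$, by Jensen's inequality.

\begin{lemma}[Harris]\label{lem:harris}
Let $Q$ be a Markov kernel with $QV\le\lambda V+b$, $\lambda\in(0,1)$, for which all the sets $\{V\le d\}$ are $1$-small. Then $Q$ has a unique invariant probability $\mu$, and $\mu(V)<\infty$. For each $a\in(0,1]$ there are $C<\infty$ and $\rho\in(0,1)$ such that
$|Q^n\varphi-\mu(\varphi)|_{V^a}\le C\rho^n|\varphi|_{V^a}$ for all $n\ge0$ and $\varphi\in\LL_{V^a}$.
\end{lemma}

Fix $\alpha\in(0,1/2)$ and $f\in\LL_{V^\alpha}$. Let $\pi_\theta,C_\theta,\rho_\theta$ be given by the lemma for $Q=P_\theta$ and $a=\alpha$. Put $L_\theta=C_\theta\vee(1-\rho_\theta)^{-1}$ and $\Lambda_\theta\varphi=\sum_{n\ge0}\{P_\theta^n\varphi-\pi_\theta(\varphi)\}$. Then
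\begin{equation}\label{eq:poisson}
\Lambda_\theta\varphi-P_\theta\Lambda_\theta\varphi=\varphi-\pi_\theta(\varphi)\;,\qquad
|\Lambda_\theta\varphi|_{V^\alpha}\le L_\theta^2\,|\varphi|_{V^\alpha}\;.
\end{equation}
The next two assumptions concern the speed of adaptation and the limiting variance.
\begin{itemize}
\item[\textbf{A3}] (a) $n^{-1/2}\sum_{k=1}^n|P_{\theta_k}\Lambda_{\theta_k}f-P_{\theta_{k-1}}\Lambda_{\theta_{k-1}}f|_{V^\alpha}V^\alpha(X_k)\plim0$.

(b) $n^{-1/(2\alpha)}\sum_{k=0}^{n-1}L_{\theta_k}^{2/\alpha}P_{\theta_k}V(X_k)\plim0$.
\item[\textbf{A4}] With $F_\theta=P_\theta(\Lambda_\theta f)^2-(P_\theta\Lambda_\theta f)^2$, we have $n^{-1}\sum_{k=0}^{n-1}F_{\theta_k}(X_k)\plim\sigma^2(f)$, a constant.
\end{itemize}

\begin{theo}\label{th:random}
Under A1--A4, $\ n^{-1/2}\sum_{k=1}^n\{f(X_k)-\pi_{\theta_{k-1}}(f)\}\dlim\mathcal N(0,\sigma^2(f))$.
\end{theo}

To obtain a deterministic centering, fix $\theta_\star\in\Theta$. Write $P_\star,\pi_\star,\Lambda_\star$ for the objects attached to it, and put $\Delta_k=P_{\theta_k}-P_\star$.
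\begin{itemize}
\item[\textbf{A5}] There is a probability $\nu$ such that, for each $n$, the law of $(X_0,\dots,X_n)$ given $(\theta_0,\dots,\theta_n)$ is $\nu(\dd x_0)\prod_{j=1}^nP_{\theta_{j-1}}(x_{j-1},\dd x_j)$.
\item[\textbf{A6}] (a) $n^{-1/2}\sum_{k=1}^n\pi_\star\Delta_k\Lambda_\star f\dlim\mathcal N(0,\gamma^2(f))$ for a constant $\gamma^2(f)$.

(b) $n^{-1/2}\sum_{k=1}^n\pi_{\theta_k}\Delta_k\Lambda_\star\Delta_k\Lambda_\star f\plim0$.
\end{itemize}

\begin{theo}\label{th:main}
Under A2--A6, $\ n^{-1/2}\sum_{k=1}^n\{f(X_k)-\pi_\star(f)\}\dlim\mathcal N(0,\sigma^2(f)+\gamma^2(f))$.
\end{theo}

Both theorems are proved in Section~\ref{sec:proofmain}. We shall use the $\sigma$-fields
\[
\HH=\sigma(\theta_j,\ j\ge0)\;,\qquad \HH_k=\HH\vee\sigma(X_0,\dots,X_k)\;.
\]
By A5 at times $m\ge n$, the law of $(X_0,\dots,X_n)$ given $(\theta_0,\dots,\theta_m)$ does not depend on $m$, so it is also the law given $\HH$. Hence A5 implies A1 for the filtration $(\HH_k)$.

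\section{Application to the interacting tempering algorithm}\label{sec:IT}

Let $\X$ be Polish and let $\pi$ be a probability density on $\X$, identified with the measure it defines. Let $P$ be a Markov kernel, let $\beta,\epsilon\in(0,1)$, and let $\theta_\star$ be the probability with density proportional to $\pi^{1-\beta}$. An auxiliary process $(Y_n)$, not necessarily Markov, defines the measures $\theta_n=n^{-1}\sum_{j=1}^n\delta_{Y_j}$ for $n\ge1$. The initial value $\theta_0$ plays no role; one may take $\theta_0=\delta_{Y_0}$.

At time $n$ the sampler moves according to $P$ with probability $1-\epsilon$. Otherwise it proposes a point drawn from $\theta_n$, and accepts it with probability given by $r(x,y)=1\wedge\{\pi(y)/\pi(x)\}^\beta$. Thus $(X_n,\theta_n)$ satisfies A5 with
\begin{equation}\label{eq:kernel}
P_\theta\varphi(x)=(1-\epsilon)P\varphi(x)+\epsilon\varphi(x)+\epsilon\int\theta(\dd y)\,r(x,y)\{\varphi(y)-\varphi(x)\}\;.
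\end{equation}
We make the following assumptions.
\begin{itemize}
\item[\textbf{I1}] The density $\pi$ is positive and bounded.
\item[\textbf{I2}] (a) $\pi P=\pi$.

(b) $PV\le\lambda V+b$, where $V=(\pi/\sup\pi)^{-\tau}$, $\tau,\lambda\in(0,1)$ and $b<\infty$.

(c) The sets $\{\pi\ge d\}$, $0<d<\sup\pi$, are $1$-small for $P$.
\item[\textbf{I3}] (a) $\theta_\star(V)<\infty$ and $\sup_n\E[V(Y_n)]<\infty$.

(b) $\sup_{n\ge0}\theta_n(V)<\infty$ almost surely.

(c) For every $\psi$ in some class $\mathsf N$ of functions, the processes
\[
S_n(\psi;t)=n^{-1/2}\sum_{j\le nt}\{\psi(Y_j)-\theta_\star(\psi)\}\;,\qquad t\in[0,1]\;,
\]
converge in law in the Skorokhod space to $\tilde\gamma(\psi)W$, where $\tilde\gamma(\psi)\ge0$ is a constant and $W$ is a standard Brownian motion.

(d) For each $a\in(0,1/2)$ there is $C_a<\infty$ such that $\|\theta_n(\psi)-\theta_\star(\psi)\|_2\le C_a|\psi|_{V^a}\,n^{-1/2}$ for all $n\ge1$ and $\psi\in\LL_{V^a}$.
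\end{itemize}
These follow from the assumptions with the same names in \cite{FMPV}. That paper also requires $\pi$ and $f$ to be continuous, and $P$ to be Feller and to preserve equicontinuity. Its I3(b) includes $\theta_n(V)\to\theta_\star(V)$ almost surely. Its I3(d) bounds $V$-statistics of every order, and ours is the case of order one.

\begin{prop}\label{prop:drift}
Assume I1, I2 and $\theta_\star(V)<\infty$. There are $\tilde\lambda\in(0,1)$ and $\tilde b<\infty$ such that
\begin{equation}\label{eq:drift}
P_\theta V\le\tilde\lambda V+\tilde b\,\theta(V)\qquad\text{for every probability }\theta\;.
\end{equation}
Moreover, Lemma~\ref{lem:harris} applies to $P_\star$, and $\pi_\star=\pi$.
\end{prop}

In particular $\Lambda_\star$ is bounded on $\LL_{V^a}$ for each $a\in(0,1]$. For $f\in\LL_{V^\alpha}$, put $g=\Lambda_\star f$ and
\[
\sigma^2(f)=\pi\big(P_\star g^2-(P_\star g)^2\big)\;,\qquad
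G_f(y)=\epsilon\int\pi(\dd x)\,r(x,y)\{g(y)-g(x)\}\;.
\]
Both $g$ and $G_f$ belong to $\LL_{V^\alpha}$.

\begin{theo}\label{th:IT}
Assume I1--I3 and $\E[V(X_0)]<\infty$. Let $\alpha\in(0,1/2)$, and let $f\in\LL_{V^\alpha}$ be such that $G_f\in\mathsf N$. Then
\[
n^{-1/2}\sum_{k=1}^n\{f(X_k)-\pi(f)\}\dlim\mathcal N\big(0,\sigma^2(f)+2\tilde\gamma^2(G_f)\big)\;.
\]
\end{theo}

The proof is in Section~\ref{sec:proofIT}.

\begin{rem}
Theorem 3.4 of \cite{FMPV} is printed with $f\in\mathsf N$ and $\tilde\gamma^2(f)$, but its proof applies I3(c) to $G_f$. Theorem~\ref{th:IT} is therefore the statement proved there, under weaker assumptions. We claim no priority for this correction, which is needed in both places.

To see this, let $\pi$ be uniform on $\{-1,1\}^2$, $P(x,\cdot)=\frac12\delta_{(x_2,x_1)}+\frac12\pi$ and $f(x)=x_1$. Then $G_f(y)=\epsilon(y_1+cy_2)/(1-c^2)$ with $c=(1-\epsilon)/2$. If the $Y_j$ are independent and uniform, then $\tilde\gamma^2(f)=1$, whereas $\tilde\gamma^2(G_f)\to0$ as $\epsilon\to0$. Now toss one independent coin and, on heads, replace the second coordinate of every $Y_j$ by $(-1)^j$. The assumptions of \cite{FMPV} still hold with $\mathsf N=\mathrm{span}(1,f)$; their I3(d) follows from Hoeffding's inequality. Theorem~\ref{th:IT}, applied given the coin, shows that the limit is a mixture of two centered normal laws with different variances, and so is not normal.
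\end{rem}

\section{Proofs}\label{sec:proofs}

All three theorems rest on the following lemma. It is a variant of the mixing form of the martingale CLT \cite{AE,DM}, and its proof adapts the classical argument with characteristic functions \cite{Br,HH}.

\begin{lemma}\label{lem:mart}
Let $p>2$, and let $(D_k)_{k\ge1}$ be adapted to a filtration $(\F_k)_{k\ge0}$, with $\E[|D_k|^p\mid\F_{k-1}]<\infty$ and $\E[D_k\mid\F_{k-1}]=0$ almost surely. Assume that, for a constant $\sigma^2$,
\[
n^{-1}\sum_{k=1}^n\E[D_k^2\mid\F_{k-1}]\plim\sigma^2\;,\qquad
n^{-p/2}\sum_{k=1}^n\E[|D_k|^p\mid\F_{k-1}]\plim0\;.
\]
If the variables $B_n$ are $\F_0$-measurable and $B_n\dlim\mathcal N(0,\gamma^2)$ with $\gamma^2\ge0$, then
\[
T_n=B_n+n^{-1/2}\sum_{k=1}^nD_k\dlim\mathcal N(0,\sigma^2+\gamma^2)\;.
\]
\end{lemma}

\begin{proof}
We may assume $p\le3$, because $|x|^3\le\eta x^2+\eta^{3-p}|x|^p$ for all $\eta>0$ when $p>3$. Fix $s\in\mathbb R$ and $n$. Put $d_k=n^{-1/2}D_k$, $v_k=\E[d_k^2\mid\F_{k-1}]$ and $m_k=\E[|d_k|^p\mid\F_{k-1}]$. Let $I_k$ be the indicator of the event $\{\sum_{j\le k}(v_j+m_j)\le\sigma^2+1\}\in\F_{k-1}$, and let
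\[
Z_k=\exp\Big(\ii sB_n+\sum_{j\le k}I_j\,(\ii sd_j+s^2v_j/2)\Big)\;,\qquad |Z_k|\le K=e^{s^2(\sigma^2+1)/2}\;.
\]
We have $|e^{\ii x}-1-\ii x+x^2/2|\le|x|^p$ for real $x$, and $|e^{-y}-1+y|\le y^{p/2}$ for $y\ge0$. Since $v_k^{p/2}\le m_k$, it follows that
\[
\big|\E[Z_k\mid\F_{k-1}]-Z_{k-1}\big|\le KI_k\big|\E[e^{\ii sd_k}\mid\F_{k-1}]-e^{-s^2v_k/2}\big|\le2K|s|^pI_km_k\;.
\]
Summing over $k$ gives $|\E Z_n-\E e^{\ii sB_n}|\le2K|s|^p\,\E\sum_{k\le n}I_km_k$. This tends to $0$ by bounded convergence. Also $\PP(I_1=\dots=I_n=1)\to1$, so the bounded variable $Z_n-e^{s^2\sigma^2/2}e^{\ii sT_n}$ tends to $0$ in probability. Hence $e^{s^2\sigma^2/2}\,\E e^{\ii sT_n}\to e^{-s^2\gamma^2/2}$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:main}}\label{sec:proofmain}

Put $g_k=\Lambda_{\theta_k}f$, $q_k=P_{\theta_k}g_k$ and $D_k=g_{k-1}(X_k)-q_{k-1}(X_{k-1})$. By \eqref{eq:poisson},
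\[
\sum_{k=1}^n\{f(X_k)-\pi_{\theta_{k-1}}(f)\}=\sum_{k=1}^nD_k+q_0(X_0)-q_n(X_n)+\sum_{k=1}^n(q_k-q_{k-1})(X_k)\;.
\]
Let $p=1/\alpha$ and $c_k=P_{\theta_k}|g_k|^p(X_k)$. By \eqref{eq:poisson} and A3(b), $n^{-p/2}\sum_{k\le n}c_k\plim0$. Jensen's inequality gives $|q_k(X_k)|^p\le c_k$ and $\E[|D_{k+1}|^p\mid\F_k]\le2^pc_k$. With A3(a), the first bound shows that all the terms after $\sum D_k$ are $o_{\PP}(\sqrt n)$. With A4, the second shows that $(D_k)$ satisfies the hypotheses of Lemma~\ref{lem:mart}. Taking $B_n=0$ proves Theorem~\ref{th:random}.

For Theorem~\ref{th:main}, take $\F_k=\HH_k$ and $B_n=n^{-1/2}\sum_{k=0}^{n-1}\{\pi_{\theta_k}(f)-\pi_\star(f)\}$, which is $\F_0$-measurable. For $\varphi\in\LL_{V^\alpha}$, \eqref{eq:poisson} and $\pi_{\theta_k}=\pi_{\theta_k}P_{\theta_k}$ give $\pi_{\theta_k}(\varphi)-\pi_\star(\varphi)=\pi_{\theta_k}\Delta_k\Lambda_\star\varphi$. Using this for $\varphi=f$ and then for $\varphi=\Delta_k\Lambda_\star f$, we get
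\[
\pi_{\theta_k}(f)-\pi_\star(f)=\pi_\star\Delta_k\Lambda_\star f+\pi_{\theta_k}\Delta_k\Lambda_\star\Delta_k\Lambda_\star f\;.
\]
So $B_n\dlim\mathcal N(0,\gamma^2(f))$ by A6, and Lemma~\ref{lem:mart} concludes the proof. \qed

\subsection{Proofs of the results in Section~\ref{sec:IT}}

\subsubsection{Proof of Proposition~\ref{prop:drift}}

The drift inequality is known \cite[Section 3]{FMP}; here is a proof. Since $\tau<1$, we have $r(x,y)\le\{V(x)/V(y)\}^\beta$. By Young's inequality, for any $\eta>0$,
\[
r(x,y)V(y)\le V(x)^\beta V(y)^{1-\beta}\le\eta V(x)+C_\eta V(y)\;.
\]
Hence $P_\theta V\le\{(1-\epsilon)\lambda+\epsilon+\eta\}V+(b+C_\eta)\theta(V)$, which is \eqref{eq:drift} for small $\eta$. The sets $\{V\le d\}$ are $1$-small for $P_\star$ because $P_\star\ge(1-\epsilon)P$. Finally, the measure $\pi(\dd x)\theta_\star(\dd y)r(x,y)$ is symmetric, so \eqref{eq:kernel} gives $\pi P_\star=\pi$. \qed

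\subsubsection{Proof of Theorem~\ref{th:IT}}\label{sec:proofIT}

Put $p=1/\alpha$ and
\[
\xi_k=\theta_k-\theta_\star\;,\qquad D_k(h)=h(X_{k+1})-P_{\theta_k}h(X_k)\;,\qquad B_n=n^{-1/2}\sum_{k=1}^n\xi_k(G_f)\;.
\]
By Lemma~\ref{lem:mart} with $\F_k=\HH_{k+1}$, it suffices to prove that
\begin{gather}
n^{-1/2}\sum_{k=1}^n\{f(X_k)-\pi(f)-D_k(g)\}-B_n\plim0\;,\label{eq:claim1}\\
n^{-1}\sum_{k=1}^n\E[D_k(g)^2\mid\HH_k]\plim\sigma^2(f)\;,\qquad
n^{-p/2}\sum_{k=1}^n\E[|D_k(g)|^p\mid\HH_k]\plim0\;,\label{eq:claim2}\\
B_n\dlim\mathcal N(0,2\tilde\gamma^2(G_f))\;.\label{eq:claim3}
\end{gather}

\paragraph{Localization.}
The events $\Omega_v=\{\sup_k\theta_k(V)\le v\}$ belong to $\HH$, and $\PP(\Omega_v)\to1$ as $v\to\infty$ by I3(b). It is therefore enough to prove \eqref{eq:claim1} and \eqref{eq:claim2} under $\PP(\cdot\mid\Omega_v)$ for each large $v$. This conditioning preserves the law of $(X_k)$ given $\HH$, and it changes only the constants in I3(a) and I3(d). We work under it until the proof of \eqref{eq:claim3}.

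Below, $C$ denotes constants that do not depend on $k,n,u$, on the functions $\varphi,\psi$, or on the variables $U,U_k$. By \eqref{eq:drift}, $P_{\theta_k}V\le CV$ and $\E[V(X_k)\mid\HH]\le C$ for all $k$. Hence, for any $\HH$-measurable $U$,
\begin{equation}\label{eq:moment}
\|U\varphi(X_k)\|_q\le C\,|\varphi|_{V^{1/2}}\|U\|_q\;,\qquad q=1,2\;.
\end{equation}

\paragraph{Separation of variables.}
Let $\delta=(1/2-\alpha)/2$ and $\kappa=\alpha+\delta$, so that $\kappa+\delta=1/2$. Put $w=(\pi/\sup\pi)^\beta\in(0,1]$ and, for $u\in(0,1)$,
\[
\psi_u=\mathbf 1\{w\ge u\}\;,\qquad \chi_u=\psi_u/w\;.
\]
Then $r(x,y)=\{w(x)\wedge w(y)\}/w(x)=\int_0^1\chi_u(x)\psi_u(y)\,\dd u$. By \eqref{eq:kernel} and Fubini's theorem, for $\varphi\in\LL_V$,
\begin{equation}\label{eq:sep}
\Delta_k\varphi=\epsilon\int_0^1\big\{\xi_k(\psi_u\varphi)\,\chi_u-\xi_k(\psi_u)\,\chi_u\varphi\big\}\,\dd u\;.
\end{equation}
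In this formula the coefficients are random, but the functions $\chi_u$ and $\chi_u\varphi$ are not. Since $V=w^{-\tau/\beta}$,
\begin{equation}\label{eq:chi}
\chi_u\le c(u)V^\delta\;,\qquad\text{where } c(u)=1\vee u^{\delta\tau/\beta-1}\ \text{ and }\ \int_0^1c(u)\,\dd u<\infty\;.
\end{equation}
Evaluate \eqref{eq:sep} at $X_k$, and apply Minkowski's inequality, \eqref{eq:moment}, \eqref{eq:chi} and I3(d). This gives
\begin{equation}\label{eq:Delta}
\|\Delta_k\varphi(X_k)\|_2\le C\,|\varphi|_{V^\kappa}\,k^{-1/2}\;,\qquad\varphi\in\LL_{V^\kappa}\;.
\end{equation}

\paragraph{Weighted sums.}
For $\varphi\in\LL_{V^\kappa}$ and $h=\Lambda_\star\varphi$, the Poisson equation for $P_\star$ reads
\begin{equation}\label{eq:identity}
\varphi(X_k)-\pi(\varphi)=D_k(h)+\{h(X_k)-h(X_{k+1})\}+\Delta_kh(X_k)\;.
\end{equation}
We combine it with summation by parts, as is usual in stochastic approximation \cite{BMP}.

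\begin{lemma}\label{lem:weights}
Let $\varphi,\psi\in\LL_{V^\kappa}$, and put $R_n(\psi,\varphi)=\sum_{k=1}^n\xi_k(\psi)\{\varphi(X_k)-\pi(\varphi)\}$. Then
\[
\Big\|\sum_{k=1}^n\{\varphi(X_k)-\pi(\varphi)\}\Big\|_1\le C|\varphi|_{V^\kappa}\sqrt n\;,\qquad
\|R_n(\psi,\varphi)\|_1\le C|\psi|_{V^\kappa}|\varphi|_{V^\kappa}(1+\log n)\;.
\]
\end{lemma}

\begin{proof}
We may assume $|\varphi|_{V^\kappa}=|\psi|_{V^\kappa}=1$, so that $|h|_{V^\kappa}\le C$. Let $U_1,\dots,U_n$ be $\HH$-measurable and square integrable, and put $U_0=0$. Multiply \eqref{eq:identity} by $U_k$ and sum over $k$. The three resulting sums are bounded as follows.

The variables $U_kD_k(h)$ are martingale differences, and $\|U_kD_k(h)\|_2\le\|U_kh(X_{k+1})\|_2\le C\|U_k\|_2$ by \eqref{eq:moment}. The second sum equals $\sum_k(U_k-U_{k-1})h(X_k)-U_nh(X_{n+1})$, to which \eqref{eq:moment} applies with $q=1$. The third is bounded by the Cauchy--Schwarz inequality and \eqref{eq:Delta}. Altogether,
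\[
\Big\|\sum_{k=1}^nU_k\{\varphi(X_k)-\pi(\varphi)\}\Big\|_1\le
C\Big(\sum_{k=1}^n\|U_k\|_2^2\Big)^{1/2}+C\sum_{k=1}^n\|U_k-U_{k-1}\|_1+C\sum_{k=1}^n\frac{\|U_k\|_2}{\sqrt k}\;.
\]
The choice $U_k=1$ gives the first bound. For the second, take $U_k=\xi_k(\psi)$. Then $\|U_k\|_2\le Ck^{-1/2}$ by I3(d). For $k\ge2$, the increment $U_k-U_{k-1}=\{\psi(Y_k)-\theta_{k-1}(\psi)\}/k$ has $L^1$ norm at most $C/k$ by I3(a).
\end{proof}

\begin{proof}[Proof of \eqref{eq:claim1}]
By \eqref{eq:kernel}, $\pi\Delta_kg=\xi_k(G_f)$. Summing \eqref{eq:identity} for $\varphi=f$ and using \eqref{eq:sep}, we find that $\sqrt n$ times the left side of \eqref{eq:claim1} equals
\begin{multline*}
g(X_1)-g(X_{n+1})+\sum_{k=1}^n\{\Delta_kg(X_k)-\pi\Delta_kg\}\\
=g(X_1)-g(X_{n+1})+\epsilon\int_0^1\big\{R_n(\psi_ug,\chi_u)-R_n(\psi_u,\chi_ug)\big\}\,\dd u\;.
\end{multline*}
Since $g\in\LL_{V^\alpha}$, the functions $\psi_u$ and $\psi_ug$ have $V^\kappa$-norm at most $C$. By \eqref{eq:chi}, $\chi_u$ and $\chi_ug$ have $V^\kappa$-norm at most $Cc(u)$. By \eqref{eq:moment} and Lemma~\ref{lem:weights}, the whole expression is $O(\log n)$ in $L^1$.
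\end{proof}

\begin{proof}[Proof of \eqref{eq:claim2}]
The second limit holds because $\E|D_k(g)|^p\le C\,\E[V(X_{k+1})]\le C$ and $p>2$. For the first, we note that for every $\varphi\in\LL_{V^{2\alpha}}$,
\begin{equation}\label{eq:lln}
\Big\|n^{-1}\sum_{k=1}^n\varphi(X_k)-\pi(\varphi)\Big\|_1+\|\Delta_n\varphi(X_n)\|_1\longrightarrow0\;.
\end{equation}
For bounded $\varphi$ this follows from Lemma~\ref{lem:weights} and \eqref{eq:Delta}. It extends to $\LL_{V^{2\alpha}}$ by truncation. Indeed, the left side is a seminorm in $\varphi$, bounded by $C|\varphi|_V$ uniformly in $n$, and $|\varphi\mathbf 1\{V>M\}|_V\le M^{2\alpha-1}|\varphi|_{V^{2\alpha}}\to0$ as $M\to\infty$.

Now let $F=P_\star g^2-(P_\star g)^2\in\LL_{V^{2\alpha}}$. Then
\[
\E[D_k(g)^2\mid\HH_k]=F(X_k)+\Delta_k(g^2)(X_k)-\Delta_kg(X_k)\,(P_{\theta_k}g+P_\star g)(X_k)\;.
\]
The second term tends to $0$ in $L^1$ by \eqref{eq:lln}, and so does the third by \eqref{eq:Delta} and the Cauchy--Schwarz inequality. The averages of the first term converge in $L^1$ to $\pi(F)=\sigma^2(f)$, again by \eqref{eq:lln}.
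\end{proof}

\begin{proof}[Proof of \eqref{eq:claim3}]
We return to the original probability. As in \cite{FMPV}, we compare $B_n$ with an integral of $S_n(t)=S_n(G_f;t)$. By I3(d), $\|S_n(t)\|_2\le C\sqrt t$. We have $B_n=\sum_{k=1}^nk^{-1}S_n(k/n)$, while $S_n$ is constant on each interval $[k/n,(k+1)/n)$ and $|k^{-1}-\log(1+k^{-1})|\le k^{-2}$. Hence, for $\eta\in(0,1)$,
\[
\Big\|B_n-\int_\eta^1S_n(t)\frac{\dd t}{t}\Big\|_2\le\frac Cn+\frac{C}{\sqrt n}\sum_{k\ge1}k^{-3/2}+C\int_0^\eta\frac{\dd t}{\sqrt t}\le C\big(n^{-1/2}+\sqrt\eta\big)\;,
\]
with $C$ independent of $\eta$. By I3(c) and the continuous mapping theorem, $\int_\eta^1S_n(t)\,\dd t/t$ converges in law to $\tilde\gamma(G_f)\int_\eta^1W(t)\,\dd t/t$. This variable is centered and normal, with variance
\[
\tilde\gamma^2(G_f)\int_\eta^1\!\!\int_\eta^1\frac{t\wedge t'}{tt'}\,\dd t\,\dd t'=2\tilde\gamma^2(G_f)\,(1-\eta+\eta\log\eta)\;.
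\]
Letting $n\to\infty$ and then $\eta\to0$ in the characteristic functions gives \eqref{eq:claim3}, and completes the proof of Theorem~\ref{th:IT}.
\end{proof}

\end{document}
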